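\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ov}{\overline}

\begin{document}

\title{Mean flow and the freezing of patterns in Rayleigh-B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that spiral defect chaos stops when the mean flow is quenched. We define an exact, parameter-free quench and prove two results for the three-dimensional Boussinesq equations between rigid, poorly conducting plates near onset. Firstly, without mean flow all patterns freeze. At every Prandtl number, the mean square rate of change of the temperature, in the natural units of the pattern, falls to $O(\delta^4)$, where $\delta$ is the small wavenumber of the rolls. The bound is uniform in the aspect ratio and holds on the infinite layer. Secondly, with mean flow and at small Prandtl number, there are cells in which an open set of states oscillates forever at a rate that does not vanish with $\delta$. We also show that the constant $\rho\approx1.5$ of the earlier, approximate quench is exactly $3/2$ in this regime. For plates of any conductivity, the exact quench removes the long-wave skew-varicose instability.
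\end{abstract}

\maketitle

\section{Introduction}

A fluid layer heated from below is the standard laboratory system for studying patterns and spatiotemporal chaos \cite{CH}. In this article we ask what keeps such patterns moving, and we answer by analysis of the fluid equations themselves.

In a wide layer of low Prandtl number, convection rolls can form an ever-changing tangle of spirals and defects, known as spiral defect chaos \cite{MBCA}. Distorted rolls also drive a weak horizontal circulation with nonzero depth average, which in turn advects them \cite{SZ,CN,NPS}. This mean flow has long been held responsible for the chaos.

The most direct evidence is due to Chiam, Paul, Cross and Greenside \cite{CPCG}. They added to the Boussinesq equations a force designed to cancel the mean flow, and saw spiral defect chaos collapse to stripes that were stationary apart from some motion of defects. Later simulations examined the strength and structure of the mean flow in Swift-Hohenberg models and in the fluid equations \cite{KHP,Vitral}. For gradient models, which have no mean flow, relaxation on unbounded domains is understood rigorously \cite{GS}.

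These results leave three gaps. Firstly, the force of Ref.~\cite{CPCG} contains a constant computed from the flow profiles at threshold, so the cancellation is approximate. Secondly, the collapse was observed for finite times, from particular initial states, and at aspect ratios up to 30. Since spiral defect chaos needs a wide cell, it might return in a wider one. Thirdly, theorems on gradient models do not apply to the fluid equations, which have no known gradient structure even when quenched. To our knowledge, the collapse has not been proved for the fluid equations in any regime.

Our goal is to close these gaps for rigid plates that conduct heat poorly. Between isothermal rigid plates, the mean flow is a higher-order effect near onset. Between poor conductors it acts at leading order, so its role can be isolated in a controlled limit. The long-wave equation for this limit was obtained formally by Chapman and Proctor \cite{CP} and by Gertsberg and Sivashinsky \cite{GeS}, and with mean flow by Pismen \cite{Pismen}. What we add is the exact quench, an error bound for the quenched fluid that holds for all times and all aspect ratios, the resulting freezing theorem, and a proof that the theorem fails with mean flow.

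The article is organized as follows. Section~\ref{se:def} defines the equations and the quench. Section~\ref{se:res} presents the results, and Section~\ref{se:con} our conclusions. The longer proofs are in the appendices.

\section{Definitions}
\label{se:def}

\subsection{Boussinesq Equations}

The layer is $x\in\mathbb R^2$, $|z|\le1/2$. The operators $\nabla$ and $\Delta$ are horizontal, $\nabla_3$ and $\Delta_3$ are three-dimensional, and an overbar denotes the depth average. Let $u=(v,w)$ be the velocity, with horizontal part $v$, and let $\theta$ be the departure of the temperature from the conduction profile. In thermal diffusion units,
\begin{align}
\sigma^{-1}(\partial_t+u\cdot\nabla_3)u&=-\nabla_3p+\Delta_3u+R\theta\hat z+\Phi,\label{eq:NS}\\
(\partial_t+u\cdot\nabla_3)\theta&=w+\Delta_3\theta,\qquad \nabla\cdot v+w_z=0.\label{eq:T}
\end{align}
Here $\sigma$ is the Prandtl number and $R$ the Rayleigh number. The force $\Phi$ vanishes for the real fluid. The plates are rigid, with Biot number $B$:
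\begin{equation}
u=0,\qquad \theta_z=\mp B\theta\qquad\text{at }z=\pm1/2 .
\end{equation}
Isothermal plates correspond to $B=\infty$.

\subsection{Quenching Mean Flow}

We define the mean flow as $\bar v$. The force of Ref.~\cite{CPCG}, signed so as to oppose the Reynolds stress, is
\begin{equation}
\Phi=\rho\,\sigma^{-1}\,\ov{u\cdot\nabla_3v},\qquad \rho\approx1.5.\label{eq:rho}
\end{equation}
We instead let $\Phi(x,t)$ be the horizontal, depth-independent Lagrange multiplier for the constraint
\begin{equation}
\bar v\equiv0.\label{eq:quench}
\end{equation}
Averaging Eq.~(\ref{eq:NS}) shows that, up to a gradient,
$\Phi=\sigma^{-1}\ov{u\cdot\nabla_3v}-[v_z]_{-1/2}^{1/2}$.
The stress on the plates thus takes the place of the constant $\rho$.

This quench is exact for all $R$, $\sigma$ and $B$. It does no work, since $\ov{\Phi\cdot v}=0$ at each point. It leaves unchanged every solution without mean flow, such as symmetric straight rolls. Most importantly, it makes the problem horizontally local. The quenched velocity fields are precisely
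\begin{equation}
v=\psi_z,\qquad w=-\nabla\cdot\psi,\qquad \psi=\psi_z=0\ \text{ at }z=\pm1/2,\label{eq:psi}
\end{equation}
where $\psi$ is a horizontal vector field. Testing Eq.~(\ref{eq:NS}) against such fields eliminates both $p$ and $\Phi$ without inverting a horizontal Laplacian.

\subsection{Poorly Conducting Plates}

For small $B$, convection sets in near $R=720$. We replace $R$ and $B$ by a small wavenumber $\delta$ and a control parameter $\mu<1$:
\begin{equation}
R=720(1+2a\delta^2),\qquad 2B=a(1-\mu)\delta^4,\qquad a=17/462 .
\end{equation}
To leading order, onset is at $\mu=0$. The natural variables of the pattern are
\begin{equation}
X=\delta x,\qquad \tau=a\delta^4t,\qquad \Theta=\bar\theta/\alpha,\qquad \alpha^2=7a/10 .
\end{equation}
Derivatives of $\Theta$ are always taken with respect to $X$ and $\tau$.

Let $\|g\|$ be the supremum, over all columns of fluid with a unit square as base, of the $L^2$ norm of $g$ and its first two horizontal derivatives. Let $f(z)=30(z^2-1/4)^2$. A state is a pair $(u,\theta)$ with $u$ incompressible and $w=0$ on the plates. It has \emph{size at most $M$} if
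\begin{equation}
(v,w,\theta)=(f'\nabla A_0,\,-f\Delta A_0,\,A_0)+\delta^2W',\label{eq:size}
\end{equation}
where $\sup|\nabla^jA_0(x)|\le M\delta^{\min(j,2)}$ for $0\le j\le4$, and $\|W'\|\le M$. Any planform $A_0=\Theta_0(\delta x)$ with $\Theta_0$ and four derivatives bounded qualifies. It may contain any number of spirals and defects.

We consider two settings.
\begin{itemize}
\item[(Q)] The exact quench on the infinite layer. This includes periodic cells of every size and, by reflection, rectangular boxes with stress-free insulating sidewalls.
\item[(P)] A periodic cell that is fixed in $X$, with periodic pressure and the force (\ref{eq:rho}). The real fluid is $\rho=0$.
\end{itemize}
In (P) we take $\|g\|=\sum_k\|g_k\|_{L^2(dz)}$, and replace suprema by sums of moduli of Fourier coefficients. We also require $\|v_T\|\le M\delta^3$ in the definition of size. Here $v_T=Pv$, and $P$ is the projection onto horizontally divergence-free fields.

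\section{Results}
\label{se:res}

\subsection{Mean Flow and the Long-Wave Equation}

\begin{proposition}\label{pr:red}
Fix $\sigma>0$, $\mu<1$ and $M$. In either setting there is $\tau_*>0$ such that, for all small $\delta$, every state of size at most $M$ has a unique (mild) solution for $0\le\tau\le\tau_*$. On each interval $[\tau_0,\tau_*]$ with $\tau_0>0$,
\begin{equation}
\Theta_\tau+U\cdot\nabla\Theta=\mu\Theta-(1+\Delta)^2\Theta+\nabla\cdot(|\nabla\Theta|^2\nabla\Theta)+E,\label{eq:LW}
\end{equation}
where $U=0$ in (Q), and in (P)
\begin{equation}
U=-\gamma P(\Delta\Theta\,\nabla\Theta),\qquad \gamma=(3/2-\rho)/\sigma.\label{eq:U}
\end{equation}
We have $\Theta=O(1)$, $E=O(\delta^2)$ and $\theta-\alpha\Theta=O(\delta^2)$, together with all their $X$ and $\tau$ derivatives. For small $\delta$, the solution has size at most $C_0(1+\|\Theta\|_{C^2})^2$ at each time in this interval, with $C_0$ independent of $M$.
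\end{proposition}

The proof is in Appendices~\ref{se:reg} and~\ref{se:der}. Equation~(\ref{eq:U}) shows that the force (\ref{eq:rho}) cancels the leading mean flow exactly when $\rho=3/2$. This is the closed-form counterpart of the value $1.4887$ computed for isothermal plates in Ref.~\cite{CPCG}.

\subsection{Freezing Without Mean Flow}

We measure time dependence as in Ref.~\cite{CPCG}, by the rate of change of the temperature. Define the \emph{activity} $\mathcal A$ as the average of $\theta_\tau^2$ over the depth, over a disc of radius $\ell$ in $X$, and over an interval of length $\mathcal T$ in $\tau$.

\begin{theorem}\label{th:freeze}
Fix any $\sigma>0$, $\mu<1$ and $M$. There are constants $\delta_0$ and $C$ such that the following holds in (Q) for $\delta<\delta_0$. Every state of size at most $M$ has a solution for all $t\ge0$, and its size is at most $C$ for $\tau\ge1$. For every disc with $\ell\ge1$ and every time interval in $\tau\ge1$,
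\begin{equation}
\mathcal A\le C\left(\frac1{\mathcal T}+\frac1{\ell^2}+\delta^4\right).\label{eq:main}
\end{equation}
In particular, in every periodic cell the long-time average of $\theta_\tau^2$ is at most $C\delta^4$. Neither $C$ nor $\delta_0$ depends on the cell.
\end{theorem}

The proof is in Appendix~\ref{se:bound}.

The first term in Eq.~(\ref{eq:main}) describes the collapse, which can dissipate only a bounded amount of free energy per unit area. The second accounts for activity entering through the edge of the disc. The last bounds what can persist.

By the Cauchy-Schwarz inequality, the root mean square change of $\theta$ over a lag $\tau'$ is at most $C\delta^2\tau'$, when averaged over the layer and over long times. A typical part of the pattern therefore stays frozen for a number of natural time units of order at least $\delta^{-2}$. This excludes spiral defect chaos, and any other state in which a fixed fraction of the layer keeps changing at the natural rate, however wide the layer is.

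\subsection{Mean Flow and Sustained Oscillations}

The next result shows that the freezing is caused by the quench, and is not a general property of the long-wave limit.

\begin{theorem}\label{th:osc}
For every sufficiently small $\sigma$ there are $\mu\in(0,1)$, a periodic cell fixed in $X$, and constants $c,M>0$ with the following property. For all small $\delta$, the real fluid ($\Phi=0$) has a nonempty open set of initial states whose solutions exist for all time. For $\tau\ge1$ they have size at most $M$, and the cell average of $\theta_\tau^2$ is at least $c$.
\end{theorem}

The proof is in Appendix~\ref{se:osc}. The motion is not a rigid drift: the intensities of three sets of rolls stay close to an attracting limit cycle. If the quench is switched on in such a state, by subtracting $\bar v$ and imposing Eq.~(\ref{eq:quench}), then Theorem~\ref{th:freeze} applies. In the same cell and at the same parameters, the long-time activity drops from at least $c$ to at most $C\delta^4$.

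\subsection{Mean Flow and the Skew-Varicose Instability}

One consequence of locality holds far from onset and for isothermal plates as well.

\begin{proposition}
Let $R$, $\sigma$ and $B\le\infty$ be arbitrary. Consider steady, reflection-symmetric straight rolls parallel to the $x_2$ axis. Suppose that translation gives an algebraically simple zero eigenvalue of the quenched linearization at Bloch vector $q=0$. Then this eigenvalue continues analytically in $q$, and equals
\begin{equation}
-D_\parallel q_1^2-D_\perp q_2^2+O(|q|^4).
\end{equation}
\end{proposition}

\emph{Proof.} In the variables $(\psi,\theta)$ of Eq.~(\ref{eq:psi}), the weak eigenvalue problem is polynomial in $q$. Its form domain does not depend on $q$, and it is a compact perturbation of a coercive problem. The implicit function theorem therefore continues the simple eigenvalue analytically. The two horizontal reflections make it even in $q_1$ and in $q_2$. \hfill$\square$

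Quenched rolls with $D_\parallel>0$ (Eckhaus stable) and $D_\perp>0$ (zig-zag stable) are thus stable to long-wave phase modulations in every direction. In the real fluid, the mean flow makes the eigenvalue nonanalytic at $q=0$ and allows the oblique skew-varicose instability, as is known from phase equations \cite{CN,NPS}.

\section{Conclusion}
\label{se:con}

We have defined an exact quench of the mean flow, and proved that it freezes convection patterns between poorly conducting rigid plates. The result covers all initial states of natural size, all times, all Prandtl numbers and all aspect ratios. With the mean flow present, motion at the natural rate can persist forever.

The theorems have limits. They concern small Biot number near onset, so the collapse between isothermal plates seen in Ref.~\cite{CPCG} remains a numerical result. They do not treat rigid sidewalls. Theorem~\ref{th:freeze} allows a residual creep at rate $O(\delta^2)$. Theorem~\ref{th:osc} establishes oscillations, and not the existence of spiral defect chaos.

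\appendix

\section{Estimates Uniform in the Aspect Ratio}
\label{se:reg}

In this appendix we prove the existence part of Proposition~\ref{pr:red}, with the bounds
\begin{equation}
\bar\theta=O(1),\quad v=O(\delta),\quad w=O(\delta^2),\quad\theta-\bar\theta=O(\delta^2),\quad \bar v=O(\delta^3)\label{eq:orders}
\end{equation}
on $[\tau_0,\tau_*]$. They hold in $H^1(dz)$, uniformly in $x$. Each $\nabla$ improves them by a factor $\delta$, and each $\partial_t$ by $\delta^4$. We adapt the mode filters of Schneider \cite{Sch}, and treat (Q) first.

\subsection{Two tools}

The embedding $H^1(dz)\subset L^\infty(dz)$ and the algebra property of $H^2$ in two dimensions give
\begin{equation}
\|gh\|\le C\|g\|^{1/2}(\|g\|+\|g_z\|)^{1/2}\|h\|.\label{eq:prod}
\end{equation}

Also, a Fourier multiplier with values in the bounded operators on $L^2(dz)$ is bounded for $\|\cdot\|$ if its symbol has three bounded derivatives in $k$. Indeed, Plancherel's theorem bounds the multiplier and its triple commutators with $x_1$ and $x_2$ on $L^2$. Its block between unit squares at distance $d$ therefore has norm $O((1+d)^{-3})$, which is summable over the plane.

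\subsection{The linear problem}

Write $W=(u,\theta)$. At a real wave vector $k$, the linearized equations are self-adjoint for the norm $|W|^2=\int(|u|^2/\sigma R+|\theta|^2)\,dz$. They satisfy $\partial_t|W|^2=-2b_k$, with
\begin{equation}
b_k=\int\left(R^{-1}|\nabla_3u|^2+|\nabla_3\theta|^2-2\,\mathrm{Re}\,w\theta^*\right)dz+B\sum_\pm|\theta(\pm\tfrac12)|^2 .
\end{equation}
Let $S(k,t)$ be the solution operator, preceded by the orthogonal projection onto quenched states.

In terms of $\psi$, both $|W|^2$ and $b_k$ are polynomial in $k$. By Poincar\'e's inequality for $\psi$, a small complex shift $k'$ of $k$ changes them by at most $C|k'||W|^2$ and $C|k'|(|W|^2+|\nabla_3W|^2)$ respectively, uniformly in $k$. Moreover, $b_k\ge c|\nabla_3W|^2-C|W|^2$. The Lax-Milgram lemma then gives sectorial resolvent bounds throughout a strip $|\mathrm{Im}\,k|\le c$, where $S$ is holomorphic. By Cauchy's estimates, the operator norms satisfy
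\begin{equation}
|\partial_k^jS|+|t|^{1/2}|\partial_k^j\nabla_3S|\le Ce^{(C-ck^2)|t|}\label{eq:S}
\end{equation}
for real $k$, $j\le3$ and $|\arg t|\le\pi/4$. This step uses the quench. For the real fluid, $S$ is discontinuous at $k=0$.

We next show that $b_k>0$ for $k\ne0$ when $R=720$ and $B=0$, a fact usually checked numerically \cite{Gol}. The component of $v$ perpendicular to $k$ contributes positively, and may be dropped. Minimizing over $\theta$, we need
\begin{equation}
|\bar w|^2+\frac{k^2}{k^2+\nu}\,\ov{|w-\bar w|^2}<\frac1{720}\,\ov{|w_{zz}|^2+2k^2|w_z|^2+k^4|w|^2}
\end{equation}
for nonzero $w$ with $w=w_z=0$ on the plates. Even and odd $w$ decouple. Their first nonzero Neumann eigenvalues are $\nu=4\pi^2$ and $\nu=\pi^2$ respectively.

Since $f''''=720=\ov{f''^2}$, we have $720\,\bar w=\ov{f''w_{zz}}$, and hence $|\bar w|^2\le\ov{|w_{zz}|^2}/720$. For even $w$, Wirtinger's inequality bounds the second term on the left by $k^2\ov{|w_z|^2}/16\pi^4$. For odd $w$, we have $\bar w=0$, and it bounds that term by $\ov{|w_{zz}|^2}/16\pi^4$. As $16\pi^4>720$, the claim follows.

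At $k=0$ and $\delta=0$, zero is a simple eigenvalue, with $u=0$ and $\theta=1$. For $|k|\le2k_0$, with $k_0$ and $\delta$ small, it continues analytically to an isolated eigenvalue $\lambda(k)$. By symmetry, its eigenvector has the form
\begin{equation}
\varphi=(ikf_k',\,k^2f_k,\,g_k),\qquad f_k=f+O(k^2+\delta^2),\qquad g_k=1+k^2g^{(1)}_k+\delta^4g^{(2)},
\end{equation}
with profiles that are even in $z$, and $\bar g_k=1$. At $\delta=0$, the classical expansion is $\lambda=-ak^4+O(k^6)$ \cite{CP}. It is also the linear part of Appendix~\ref{se:der}. Since $\lambda(0)=O(B)$, analyticity gives
\begin{equation}
\lambda=-ak^4+O(\delta^4+\delta^2k^2+k^6).
\end{equation}
Rescaling $k$ by $(1+t)^{1/4}$ shows that the kernel $K_t$ of $e^{\lambda t}$, smoothly cut off to $|k|\le2k_0$, obeys
\begin{equation}
\|\nabla^jK_t\|_{L^1}\le C(1+t)^{-j/4}\qquad\text{for }\tau\le1.\label{eq:K}
\end{equation}

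Let $\varphi^\dagger$ be the eigenfunctional with $\varphi^\dagger\varphi=1$. Let $\chi(k)$ be a smooth radial cutoff, equal to 1 for $|k|\le k_0/2$ and to 0 for $|k|\ge k_0$. Put $G=S(1-\chi\varphi\varphi^\dagger)$ and $t_1=\min(|t|,1)$. By the positivity of $b_k$ and continuity in $(R,B)$, all the spectrum retained in $G$ lies below $-c(1+k^2)$. We split the evolution into steps of about unit length, and apply Eq.~(\ref{eq:S}) and Leibniz's rule. This gives
\begin{equation}
|\partial_k^jG|+t_1^{1/2}|\partial_k^j\nabla_3G|\le Ce^{-c(1+k^2)|t|},\qquad j\le3.\label{eq:G}
\end{equation}

\subsection{The nonlinear problem}

Set $A=\chi\varphi^\dagger W$, $V=W-\varphi A$ and $N=-u\cdot\nabla_3W$. Duhamel's formula reads
\begin{align}
A(t)&=K_t*A(0)+\int_0^tK_{t-s}*\chi\varphi^\dagger N(s)\,ds,\label{eq:DA}\\
V(t)&=G(t)W(0)+\int_0^tG(t-s)N(s)\,ds.\label{eq:DV}
\end{align}
We solve these for $\tau\le\tau_*$, with $A$ band-limited and $V$ a quenched state, in the set
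\begin{align}
|A|_\delta&=\sup_{x,t}\sum_{j\le2}\delta^{-j}|\nabla^jA|\le M_1,\\
|V|_\delta&=\delta^{-2}\sup_t\left(\|V\|+t_1^{1/2}\|\nabla_3V\|\right)\le M_2 .
\end{align}
The symbol $(ikf',k^2f,1)$ in Eq.~(\ref{eq:size}) equals $\varphi+O(k^2+\delta^2)$ near $k=0$, where $G\varphi=0$. Hence the first terms of Eqs.~(\ref{eq:DA}) and (\ref{eq:DV}) have norms at most $CM$.

Because $A$ is band-limited, its derivatives of order two and higher are $O(\delta^2)$. Thus $v=f'\nabla A+O(\delta^2)$, $w=O(\delta^2)$ and $\theta=A+O(\delta^2)$. By Eq.~(\ref{eq:prod}),
\begin{equation}
N_u=O(\delta^3t_1^{-3/4}),\qquad N_\theta=-f'|\nabla A|^2+O(\delta^3t_1^{-3/4}).\label{eq:N}
\end{equation}

We claim that
\begin{equation}
\chi\varphi^\dagger N=\nabla\cdot O(\delta^3t_1^{-3/4})+O(\delta^7t_1^{-3/4}).\label{eq:flux}
\end{equation}
Up to a smooth scalar multiplier, $\varphi^\dagger N$ is the scalar product of $N$ with $\varphi$. It has three parts. The velocity part has a factor $k$ and acts on $N_u$. The part with $g_k-1$ is even in $z$, so it annihilates the odd term $f'|\nabla A|^2$, and it has a factor $k^2$ or $\delta^4$. The remaining part is
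\begin{equation}
\ov{N_\theta}=-\nabla\cdot\left[\ov{v(\theta-\bar\theta)}+\bar v\bar\theta\right],\label{eq:Nbar}
\end{equation}
where $\bar v=0$ and $v(\theta-\bar\theta)$ is of order $\delta^3$. This proves the claim.

Let $\delta^4\le\tau_*$. By Eqs.~(\ref{eq:K}) and (\ref{eq:flux}), the integral in Eq.~(\ref{eq:DA}) contributes at most $C\delta^3(1+t)^{(3-j)/4}$ to $\nabla^jA$, for $j\le2$. Together with Eqs.~(\ref{eq:G}) and (\ref{eq:N}), this shows that one iteration gives
\begin{align}
|A|_\delta&\le CM+C(M_1,M_2)\,\tau_*^{1/4},\label{eq:Aest}\\
|V|_\delta&\le C(M+M_1^2)+C(M_1,M_2)\,\delta .
\end{align}
We choose $M_1$, $M_2$, $\tau_*$ and $\delta$, in that order, so that the set is mapped into itself.

The nonlinearity is quadratic, so the same estimates apply to differences. The new $A$ has Lipschitz constant $O(\tau_*^{1/4})$. The new $V$ has constant $O(1)$ in $A$ and $O(\delta)$ in $V$. The map is therefore a contraction in the norm $|A|_\delta+c|V|_\delta$, with $c$ small.

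For higher derivatives we use analytic dependence on parameters \cite{Ang}. The function $W(x+\delta^3t\zeta,(1+\zeta_0)t)$ solves the same integral equations, with $S(k,t)$ replaced by $e^{i\delta^3t\zeta\cdot k}S(k,(1+\zeta_0)t)$ and $N$ by $(1+\zeta_0)N$. For complex $|\zeta|\le1$ and $|\zeta_0|\le1/2$, the bounds (\ref{eq:K}) and (\ref{eq:G}) survive, because
\[
\delta^3|k|\le ck^4+C_c\delta^4\quad\text{for any }c>0,\qquad \delta^3|k|\le\delta^3(1+k^2).
\]
The fixed point is thus holomorphic and bounded in $(\zeta,\zeta_0)$. Cauchy's estimates bound $(\delta^3t)^it^j\nabla^i\partial_t^j(A,V)$ in the same norms as $(A,V)$. This gives Eq.~(\ref{eq:orders}) and its derivatives. The weak equations then supply the remaining $z$ derivatives, and the fields $p$ and $\Phi$.

In setting (P), multipliers need only be bounded, and Eq.~(\ref{eq:prod}) still holds. The linear problem differs only for $v_T$, which decouples and obeys the damped equation $\partial_tv_T=\sigma\Delta_3v_T$. Its forcing is $P(N_v-\rho\ov{N_v})=O(\delta^3t_1^{-3/4})$. Hence $v_T=O(\delta^3)$, and so $\bar v=\ov{v_T}=O(\delta^3)$. The extra flux in Eq.~(\ref{eq:Nbar}) then respects Eq.~(\ref{eq:flux}). We add $v_T/\delta^3$ to the contraction as a third unknown with a small weight. It enters the new $A$ with a factor $\tau_*^{1/4}$, and the other unknowns with a factor $\delta$, so the argument goes through.

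\section{Derivation of the Long-Wave Equation}
\label{se:der}

In this appendix we complete the proof of Proposition~\ref{pr:red}. All remainders are controlled by Eq.~(\ref{eq:orders}), and may be differentiated in $X$ and $\tau$. We use the profiles
\[
h(z)=\int_{-1/2}^z(f-1)\,dz,\qquad Q(z)=\tfrac12(z^2-\tfrac14).
\]
The profile $h$ is odd and vanishes on the plates. The averages needed are
\begin{equation}
\bar f=1,\quad\ov{f^2}=\tfrac{10}7,\quad\ov{f'^2}=\tfrac{120}7,\quad\ov{h^2}=\tfrac5{462},\quad\bar Q=-\tfrac1{12},\quad\ov{Qff''}=\tfrac{15}7 .
\end{equation}

The vertical momentum equation gives $p=p_0(x,t)+R\int_0^z\theta\,dz-\nabla\cdot v+O(\delta^4)$. With $H=\nabla p_0-\Phi$, which is independent of $z$, the horizontal equation becomes
\begin{equation}
v_{zz}=H+R\nabla\!\int_0^z\!\theta\,dz-\nabla\nabla\cdot v-\Delta v+\sigma^{-1}(v\cdot\nabla v+wv_z)+O(\delta^5).\label{eq:vzz}
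\end{equation}
Since $f'''=720z$, we obtain $v=f'\nabla\bar\theta+QH+O(\delta^3)$. The bound on $\bar v$ forces $H=O(\delta^3)$. Therefore
\begin{gather}
v=f'\nabla\bar\theta+O(\delta^3),\qquad w=-f\Delta\bar\theta+O(\delta^4),\label{eq:vw}\\
v\cdot\nabla v+wv_z=\tfrac12f'^2\,\nabla|\nabla\bar\theta|^2-ff''\,\Delta\bar\theta\,\nabla\bar\theta+O(\delta^5).\label{eq:inertia}
\end{gather}
The heat equation now reads $\theta_{zz}=f'|\nabla\bar\theta|^2+(f-1)\Delta\bar\theta+O(\delta^4)$. On the plates $\theta_z=O(\delta^4)$, so
\begin{equation}
\theta_z=f|\nabla\bar\theta|^2+h\Delta\bar\theta+O(\delta^4).\label{eq:tz}
\end{equation}
Integration by parts gives
\begin{equation}
\ov{f\theta}=\bar\theta-\ov{h^2}\Delta\bar\theta+O(\delta^4),\qquad
\ov{v(\theta-\bar\theta)}=-\tfrac{10}7|\nabla\bar\theta|^2\nabla\bar\theta+O(\delta^5).
\end{equation}

Multiply Eq.~(\ref{eq:vzz}) by the odd function $f'$ and average. The terms $H$ and (\ref{eq:inertia}) are even and drop out, while the left side becomes $720\,\ov{zv}$. Since $\ov{f'^2}/360-\ov{h^2}=a$,
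\begin{equation}
\ov{zv}=-(R/720)\nabla\bar\theta-a\nabla\Delta\bar\theta+O(\delta^5).
\end{equation}
Incompressibility gives $\bar w=\nabla\cdot\ov{zv}$. The depth average of the heat equation is then
\begin{equation}
\bar\theta_t+\bar v\cdot\nabla\bar\theta=-2B\bar\theta-2a\delta^2\Delta\bar\theta-a\Delta^2\bar\theta+\tfrac{10}7\nabla\cdot(|\nabla\bar\theta|^2\nabla\bar\theta)+O(\delta^6).
\end{equation}

In (Q), $\bar v=0$. In (P), we multiply Eq.~(\ref{eq:vzz}) by $Q$, average, and apply $P$. The gradients disappear, and $\ov{Q\Delta v}=O(\delta^5)$ by parity. This leaves
\begin{equation}
\bar v=-\sigma^{-1}\left(\tfrac{15}7-\tfrac{10}7\rho\right)P(\Delta\bar\theta\,\nabla\bar\theta)+O(\delta^5).
\end{equation}
Rescaling yields Eqs.~(\ref{eq:LW}) and (\ref{eq:U}).

Finally, Eqs.~(\ref{eq:vw}) and (\ref{eq:tz}) put the solution in the form (\ref{eq:size}), with $A_0=\bar\theta$ and $\|W'\|\le C(1+\|\Theta\|_{C^2})^2+O(\delta)$. In (P), applying $P$ to Eq.~(\ref{eq:vzz}) bounds $v_T/\delta^3$ in the same way. This gives the bound on the size. \hfill$\square$

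\section{Proof of Freezing}
\label{se:bound}

In this appendix we prove Theorem~\ref{th:freeze}, so that $U=0$. For $0<\kappa\le1$ and any center $X_0$, write
\[
\langle g\rangle=\int g\,\varpi\,dX,\qquad \varpi=\exp\left[-\kappa(1+|X-X_0|^2)^{1/2}\right].
\]
Then $\langle1\rangle\le C\kappa^{-2}$, and the derivatives of $\varpi$ are $O(\kappa\varpi)$. The free energy density is
\[
e=\tfrac12(\Delta\Theta)^2-|\nabla\Theta|^2+\tfrac14|\nabla\Theta|^4+\tfrac12(1-\mu)\Theta^2\ge-1 .
\]
Integration by parts and Eq.~(\ref{eq:LW}) give
\[
\partial_\tau\langle e\rangle=-\langle\Theta_\tau(\Theta_\tau-E)\rangle+\int\Theta_\tau\left[2\nabla\varpi\cdot\nabla\Delta\Theta+\Delta\varpi\,\Delta\Theta-(|\nabla\Theta|^2-2)\nabla\varpi\cdot\nabla\Theta\right]dX .
\]
By Young's inequality,
\begin{equation}
\partial_\tau\langle e\rangle+\tfrac12\langle\Theta_\tau^2\rangle\le C\langle E^2\rangle+C\kappa^2\left\langle|\nabla\Delta\Theta|^2+(\Delta\Theta)^2+|\nabla\Theta|^2+|\nabla\Theta|^6\right\rangle.\label{eq:en}
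\end{equation}

\begin{lemma}\label{le:ap}
Let $\Theta$ be smooth, with bounded derivatives, and solve Eq.~(\ref{eq:LW}) with $U=0$ and $|E|\le1$ on $[\tau_0,\tau_1]$. Then $\|\Theta\|_{C^2}\le K$ on this interval, where $K$ depends only on $\mu$ and a bound $m_0$ for $\|\Theta(\tau_0)\|_{C^2}$.
\end{lemma}

\emph{Proof.} All bounds below are uniform in $X_0$.

(i) Multiply the equation by $\varpi\Theta$. The destabilizing term $\langle|\nabla\Theta|^2\rangle$ is absorbed by $\langle|\nabla\Theta|^4\rangle$, at the cost of a multiple of $\langle1\rangle$. The term in which the nonlinearity meets $\nabla\varpi$ is bounded using $C\kappa|\Theta||\nabla\Theta|^3\le\frac12|\nabla\Theta|^4+C'\kappa^4\Theta^4$. For small $\kappa$,
\begin{equation}
\partial_\tau\langle\Theta^2\rangle+c\left\langle\Theta^2+|\nabla\Theta|^2+(\Delta\Theta)^2+|\nabla\Theta|^4\right\rangle\le C\kappa^{-2}+C\kappa^4\langle\Theta^4\rangle.\label{eq:L2}
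\end{equation}
Let $Y(\tau)$ be the supremum of $\int\Theta^2dX$ over unit squares. Ladyzhenskaya's inequality on each square gives $\langle\Theta^4\rangle\le CY\langle\Theta^2+|\nabla\Theta|^2\rangle$.

We now adapt the weight to the solution, an idea due to Zelik \cite{Zelik}. Take $Y_0$ large and $\kappa^4=c'/Y_0$, with $c'$ small. While $Y\le Y_0$, the last term of Eq.~(\ref{eq:L2}) is absorbed on the left. Hence
\[
Y\le C(1+m_0^2)\kappa^{-2}=C'(1+m_0^2)Y_0^{1/2},
\]
which is less than $Y_0$ if $Y_0$ is large enough. By continuity, $Y<Y_0$ throughout. We fix this $\kappa$. The dissipation in Eq.~(\ref{eq:L2}) then has bounded integrals over unit time intervals.

(ii) Multiply the equation by $-\nabla\cdot(\varpi\nabla\Theta)$. With subscripts denoting derivatives, the cubic term contributes
\[
-\int(\varpi\Theta_{ij}+\varpi_i\Theta_j)\,\partial_j(|\nabla\Theta|^2\Theta_i)\,dX
\le\left\langle-|\nabla\Theta|^2|\nabla^2\Theta|^2+C|\nabla\Theta|^3|\nabla^2\Theta|\right\rangle\le C\langle|\nabla\Theta|^4\rangle .
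\]
Integrating the linear terms by parts, we find
\[
\partial_\tau\langle|\nabla\Theta|^2\rangle+c\langle|\nabla^3\Theta|^2\rangle\le C\left\langle1+|\nabla\Theta|^2+(\Delta\Theta)^2+|\nabla\Theta|^4\right\rangle .
\]
By (i) and the uniform Gronwall lemma, $\langle|\nabla\Theta|^2\rangle$ is bounded. So are the unit-time integrals of $\langle|\nabla^3\Theta|^2\rangle$. On unit squares we have $\|g\|_{L^6}^6\le C\|g\|_{L^2}^4\|g\|_{H^2}^2$, so the unit-time integrals of $\langle|\nabla\Theta|^6\rangle$ are bounded too.

(iii) The right side of Eq.~(\ref{eq:en}), and $\langle e+1\rangle$, now have bounded unit-time integrals. The uniform Gronwall lemma bounds $\langle e\rangle$, and hence the $H^2$ norm of $\Theta$ on unit squares. So $\Theta$ is bounded, and $(|\nabla\Theta|^2-2)\nabla\Theta$ is bounded in $L^4$ on unit squares.

The operator $\nabla^3e^{-\tau\Delta^2}$ maps such functions to $L^\infty$ with norm $O(\tau^{-7/8})$, which is integrable at zero. Duhamel's formula from time $\max(\tau_0,\tau-1)$ therefore bounds $\|\Theta(\tau)\|_{C^2}$. \hfill$\square$

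\emph{Proof of Theorem~\ref{th:freeze}.} Take $\tau_0=\min(1,\tau_*(M))$. Proposition~\ref{pr:red} bounds $\|\Theta\|_{C^2}$ on $[\tau_0/2,\tau_0]$ by a constant $m_0$ independent of $\delta$. Take $K\ge m_0$ from Lemma~\ref{le:ap}, and put $M'=C_0(1+K)^2$. The size is at most $M'$ on $[\tau_0/2,\tau_0]$.

Suppose that the size is at most $M'$ on $[\tau_0/2,\tau_1]$, with $\tau_1\ge\tau_0$. We apply Proposition~\ref{pr:red} starting from every time in this interval. It extends the solution, and its estimates hold on $[\tau_0,\tau_1+\tau_*(M')]$ with constants independent of $\tau_1$. For small $\delta$ we have $|E|\le1$ there. Lemma~\ref{le:ap} gives $\|\Theta\|_{C^2}\le K$, so the size is at most $M'$ on the longer interval.

By induction, the solution is global and the estimates of Proposition~\ref{pr:red} hold for all $\tau\ge\tau_0$. We now take $\kappa=1/\ell$ in Eq.~(\ref{eq:en}) and integrate over a time $\mathcal T$:
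\[
\int\langle\Theta_\tau^2\rangle\,d\tau\le C\ell^2\left[1+\mathcal T(\delta^4+\ell^{-2})\right].
\]
On the disc of radius $\ell$ about $X_0$ we have $\varpi\ge e^{-\sqrt2}$. Since $\theta_\tau=\alpha\Theta_\tau+O(\delta^2)$, Eq.~(\ref{eq:main}) follows. For a periodic cell, let $\ell\to\infty$ and then $\mathcal T\to\infty$. \hfill$\square$

\section{Oscillations Driven by Mean Flow}
\label{se:osc}

In this appendix we prove Theorem~\ref{th:osc}, so that $\gamma=3/(2\sigma)$.

\subsection{The cell and its amplitude equations}

Choose a large integer $n$ such that $2n-1$ is prime. Consider the lattice of wave vectors $(i,j\sqrt{2n-1})/n$, with $i,j$ integers. A lattice point on the unit circle satisfies $(n-|i|)(n+|i|)=(2n-1)j^2$. If $j\ne0$, the prime must divide $n+|i|<2n$, so $|i|=n-1$ and $|j|=1$. The circle therefore carries exactly three pairs, $\pm K_1,\pm K_2,\pm K_3$. The angles between the $K_j$ tend to zero as $n\to\infty$.

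The three directions are distinct. For any $\xi_j$ and small $\eta$, a linear deformation of order $\eta$ can therefore make $|K_j|^2=1+\eta\xi_j$. We take the cell dual to the deformed lattice, and set
\[
\mu=\eta^2\mu_0,\qquad\gamma=\beta/\eta,\qquad\Theta=\eta\sum_j\left(A_je^{iK_j\cdot X}+\text{c.c.}\right)+\Theta_s ,
\]
where $\Theta_s$ contains all other modes. The constants $\xi_j$, $\mu_0$ and $\beta$ are fixed below. Each small $\sigma$ then determines $\eta=2\beta\sigma/3$.

We measure $\Theta_s$ in the norm $\sum_K(1+K^2)|\Theta_K|$. Suppose that the $A_j$ are bounded, $\Theta_s=O(\eta^3)$ and $E=O(\eta^4)$. Since $\Theta\nabla\Theta$ is a gradient, $U=-\gamma P[(\Theta+\Delta\Theta)\nabla\Theta]$, and here $\Theta+\Delta\Theta=O(\eta^2)$. Both nonlinear terms of Eq.~(\ref{eq:LW}) are thus $O(\eta^3)$, and $\Theta_s$ changes them only by $O(\eta^4)$.

The modes in $\Theta_s$ are damped at rates at least $c(1+K^4)$. By Duhamel's formula, if $\Theta_s$ starts below $\eta^3$, it stays below $C_1\eta^3$ as long as the $A_j$ remain in a given bounded set.

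Four unit vectors with zero sum form two opposite pairs, so only terms $|A_l|^2A_j$ are resonant. The term $\nabla\cdot(|\nabla\Theta|^2\nabla\Theta)$ gives them the coefficients $-g_{jl}$, with
\[
g_{jj}=3,\qquad g_{jl}=2+4\cos^2\angle(K_j,K_l)\quad(l\neq j).
\]
The mean flows at the wave vectors $K_j\pm K_l$ add the coefficient
\[
-\gamma\left(|K_j|^2-|K_l|^2\right)\sum_\pm\frac{|K_j\times K_l|^2}{|K_j\pm K_l|^2}=-\beta(\xi_j-\xi_l)+O(\eta),
\]
because the sum equals 1 for unit vectors. With $r_j=3|A_j|^2$ and $s=2\eta^2\tau$, we obtain
\begin{equation}
\frac{dr_j}{ds}=r_j\Big[\mu_0-\xi_j^2-\sum_la_{jl}r_l\Big]+O(\eta),\qquad 3a_{jl}=g_{jl}+\beta(\xi_j-\xi_l).\label{eq:LV}
\end{equation}
This is a Lotka-Volterra system, whose antisymmetric part comes entirely from the mean flow. Such systems can have limit cycles \cite{Zeeman}, but we must find one within this restricted family.

\subsection{An attracting limit cycle}

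Drop the error term and let $n\to\infty$, so that $g_{jl}=6$ for $j\ne l$. Then
\[
a_{jj}=1,\qquad a_{jl}=2+y_j-y_l,\qquad y_j=\beta\xi_j/3+\text{const}.
\]
Take $y=(-b,0,b)$. The point $r^0=(1,m,1)$, with $0<m<1$, is an equilibrium if
\[
\mu_0-\xi_j^2=4+m+(2+m)y_j-(1-m)y_j^2/b^2 .
\]
The right side is a concave quadratic in $y_j$ with positive maximum. Completing the square determines $\mu_0>0$, the $\xi_j$, and $\beta=3b/\sqrt{1-m}$.

In the variables $\phi_j=\ln(r_j/r_j^0)$, the system is $d\phi/ds=J(e^\phi-1)$, where $J_{jl}=-a_{jl}r_l^0$. Functions and products of vectors are taken componentwise. The characteristic polynomial of $-J$ is $\nu^3-c_1\nu^2+c_2\nu-c_3$, with
\[
c_1=2+m,\qquad c_2=4b^2-3+2m(b^2-3),\qquad c_3=m(5-6b^2).
\]
The quantity $c_1c_2-c_3$ is linear and increasing in $b^2$. It vanishes at
\[
b^2=\frac{3+10m+3m^2}{4+7m+m^2}=\frac34+O(m).
\]
For small $m$, this is a transversal Hopf bifurcation. The eigenvalues of $J$ there are $-c_1$ and $\pm i\Omega$, with $\Omega^2=c_3/c_1=m/4+O(m^2)$.

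Let $q,q^L$ be right and left eigenvectors of $J$ for $i\Omega$, and let $d,d^L$ be those for $-c_1$. Dot products below involve no complex conjugation, and we first normalize $q^L\cdot q=1$. For a vector field with Taylor expansion $J\phi+F_2(\phi,\phi)/2+F_3(\phi,\phi,\phi)/6$, the bifurcation is supercritical if \cite{Kuz}
\[
l_1=\frac1{2\Omega}\mathrm{Re}\,q^L\cdot\left[F_3(q,q,q^*)-2F_2\big(q,J^{-1}F_2(q,q^*)\big)+F_2\big(q^*,(2i\Omega-J)^{-1}F_2(q,q)\big)\right]<0 .
\]
Here $F_2$ and $F_3$ are $J$ applied to the product of their arguments. Therefore
\[
l_1=\mathrm{Re}\,\left\{i\,q^L\cdot\left[q^*\,(J-i\Omega)(2i\Omega-J)^{-1}q^2\right]\right\}.
\]
Expand $q^2$ in the basis $q,q^*,d$. The first component is annihilated. The second contributes $-\frac23i|q^L\cdot q^{*2}|^2$, which is imaginary. Hence, for any normalization of the eigenvectors, $l_1=\mathrm{Im}\,Z$ with
\begin{equation}
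Z=\frac{c_1+i\Omega}{c_1+2i\Omega}\;\frac{(d^L\cdot q^2)\,\big(q^L\cdot(q^*d)\big)}{(d^L\cdot d)\,(q^L\cdot q)} .
\end{equation}

For an eigenvalue $\nu$ of $-J$, the right and left eigenvectors are
\[
(c-b,\ c',\ c+b)\quad\text{and}\quad(c+b,\ mc',\ c-b),\qquad c=2-\frac{2b^2}{1+\nu},\qquad c'=c\,\frac{1+\nu}{m+\nu}.
\]
For the eigenvalue $c_1$, we have $c=3/2$ and $c'=9/4$, up to $O(m)$. For $\nu=-i\Omega$, we have $m=-4\nu^2+O(\nu^4)$. Up to $O(\nu^2)$, this gives
\[
c=\tfrac12(1+3\nu),\qquad mc'^2=-(1+16\nu),\qquad m|c'|^2=1 .
\]
To the same accuracy,
\begin{align*}
d^L\cdot d&=3,\\
q^L\cdot q&=2(c^2-b^2)+mc'^2=-2-13\nu,\\
d^L\cdot q^2&=3(c^2+b^2)-4b^2c+\tfrac94mc'^2=-\tfrac34(1+48\nu),\\
q^L\cdot(q^*d)&=3(|c|^2-b^2)+2b^2(c-c^*)+\tfrac94m|c'|^2=\tfrac34(1+6\nu).
\end{align*}
The first factor of $Z$ is $1+\nu/2+O(\nu^2)$. Thus $Z=\frac3{32}(1+48\nu)+O(\nu^2)$, and
\begin{equation}
l_1=-\tfrac92\Omega+O(\Omega^2)<0 .
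\end{equation}
For small $m$, and $b$ slightly below the bifurcation value, there is therefore a hyperbolic attracting cycle with all $r_j>0$. It persists for large finite $n$, which we now fix.

\subsection{Return to the fluid equations}

The cycle has a compact neighborhood $\mathcal N$ that contains no equilibrium, and on whose smooth boundary the vector field points strictly inward. For small $\eta$, the error in Eq.~(\ref{eq:LV}) cannot push $r$ out of $\mathcal N$, and $|dr/ds|\ge c$ there. Fix such an $\eta$.

Take an initial state of the form (\ref{eq:size}) with $W'=0$, $\Theta_s=0$ and $r$ on the cycle. By Eqs.~(\ref{eq:DA}) and (\ref{eq:Aest}), we can choose $\tau_0\le1$, independent of $\delta$, such that $\Theta$ changes by less than $\eta^3$ up to time $\tau_0$ for all small $\delta$. The same then holds for all nearby initial states.

We continue the solution by restarting Proposition~\ref{pr:red}, as in Appendix~\ref{se:bound}. While $r\in\mathcal N$ and $\Theta_s$ is below $C_1\eta^3$, the size stays bounded. Hence $E=O(\delta^2)$ is below $\eta^4$ for small $\delta$. This in turn keeps $r$ in $\mathcal N$ and $\Theta_s$ below $C_1\eta^3$. The solution therefore exists and remains in this region for all time.

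By Parseval's identity and $|dr/ds|\ge c$, the cell average of $\Theta_\tau^2$ is at least a constant times $\eta^6$, independently of $\delta$. Since $\ov{\theta_\tau^2}\ge\alpha^2\Theta_\tau^2$, Theorem~\ref{th:osc} follows. \hfill$\square$

\end{document}
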